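\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[1]{\ket{#1}\bra{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{The Noise Threshold of Undetectable Quantum Key Distribution\\ over Bosonic Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a phase-insensitive Gaussian channel supports covert secret key expansion if and only if it is not entanglement breaking, so that hiding the transmitter costs nothing in tolerable loss or noise. The result holds against coherent attacks and for any positive amount of thermal noise outside the adversary's control. The net key length from $n$ modes is of order $\sqrt n$, which we prove optimal for lossy channels even when the transmitter keeps an entangled memory. Here covertness allows the receiver to publish a flag computed from his detector, whether or not a transmission takes place. Under the stricter requirement that all public communication be uniform and independent of the adversary's observation, we obtain key expansion in an explicit region, which for a noisy transmitter extends to half the maximum loss, in decibels, of ordinary quantum key distribution. Both achievability results hold for non-Gaussian channels and depend only on second moments.
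\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets Alice and Bob generate a secret key over a channel controlled by an adversary, Eve. For single-mode Gaussian channels, the range of this task is known exactly. No key can be generated over an entanglement-breaking channel~\cite{Curty}, and Mele, Lami, and Giovannetti showed that every other such channel has a positive key rate~\cite{Mele}.

Much less is known when Alice must also hide the fact that she transmits. Covert transmission is governed by a square root law, which limits its throughput to $O(\sqrt n)$ bits in $n$ channel uses~\cite{Bash13,Bash15}. Covert capacities have been studied for classical messages, with and without entanglement assistance~\cite{Gagatsos}, and for entanglement generation~\cite{Kimelfeld,Anderson}, against an adversary who listens on a known channel. For key distribution there is a further obstacle. Hiding the signals consumes secret key, and a protocol is useful only if it returns more key than it consumes.

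Arrazola and Scarani found that QKD run in secretly chosen time slots fails this test~\cite{AS}. Expansion was later obtained for known channels~\cite{AA,TB19} and, under restrictions on the channel, for collective attacks~\cite{TB20}. The closest work to ours is that of Tahmasbi and Bloch~\cite{TB}, whose model we use. They proved that some part of the channel, called the \emph{probe}, must lie outside Eve's control, and they used pulse-position modulation (PPM) and channel resolvability to reduce the key spent on coordination. Their security proof assumes that Eve attacks all PPM symbols identically, and it gives positive throughput only for nearly noiseless bosonic channels. This leaves open which channels allow covert QKD at all.

We answer this question for phase-insensitive Gaussian channels. When Bob's receiver runs the same public routine whether or not Alice transmits, covert key expansion against coherent attacks is possible exactly when ordinary QKD is. The threshold does not depend on the probe. The covertness metric of~\cite{TB} is stricter, since it requires the public communication to look like independent uniform bits. For that metric we obtain an explicit region that contains every pure-loss channel and extends to thermal noise. We also prove a square root converse for transmitters with quantum memory. This does not follow from the usual square root law, because entanglement assistance can raise covert throughput to order $\sqrt n\log n$~\cite{Gagatsos}.

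Our signals are weak superpositions of the vacuum and a $k$-photon state. Vacuum--multiphoton encodings also appear in~\cite{Mele}, and weak-signal and Fisher-information arguments have recently been used for one-way capacities~\cite{Zhu,SSC}. Our main observation is that, for large $k$, Bob's correlation with such a signal exceeds Eve's by an arbitrary factor as soon as a second-moment condition holds. This condition resembles the entanglement criterion of Hillery and Zubairy~\cite{HZ}. We turn the advantage into key in two ways. The first is a one-sided version of Maurer's advantage distillation~\cite{Maurer}. The second, used for the stricter metric, adapts the many-round protocols that compute an AND while revealing little information~\cite{MaIshwar,BGPW}.

Our results concern thresholds and scaling. The throughput constants are very small, and the signals are nonclassical. We do not determine the exact threshold for the stricter metric.

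\section{Notation}

Logarithms are natural and key lengths are in nats. We write $H$, $I$, and $D$ for entropy, mutual information, and relative entropy, and $\CN(v)$ for the circular complex Gaussian law of variance $v$. The phase-insensitive Gaussian channel $\Phi_{\eta,\nu}$ maps the coherent state $\ket\alpha$ to the mixture of $\ket{\sqrt\eta\alpha+w}$ with $w\sim\CN(\nu)$. It exists for $\nu\geq\max\{0,\eta-1\}$, is entanglement breaking if and only if $\eta\leq\nu$~\cite{Holevo}, and factors into loss followed by amplification,
\begin{equation}\label{eq:factor}
\Phi_{\eta,\nu}=\Phi_{1+\nu,\nu}\circ\Phi_{\eta/(1+\nu),0}.
\end{equation}

For a state $\omega=\sum_i\lambda_i\kb i$, an operator $Z$ on its support, and $x\in[0,1]$, let
\begin{gather*}
Q_x(Z)=\sum_{i,j}\frac{|Z_{ij}|^2}{x\lambda_i+(1-x)\lambda_j},\\
\|Z\|_\omega^2=\int_0^1Q_x(Z)\,dx,\qquad
\|Z\|_{*,\omega}^2=\sum_{i,j}\frac{|Z_{ij}|^2}{\sqrt{\lambda_i\lambda_j}}.
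\end{gather*}
The first norm is the Bogoliubov--Kubo--Mori norm. Both are invariant under $Z\mapsto Z^\dagger$. Completing the square gives
\begin{multline}\label{eq:var}
Q_x(Z)=\sup_O\big\{2\re\tr(O^\dagger Z)-x\tr(\omega OO^\dagger)\\
-(1-x)\tr(\omega O^\dagger O)\big\},
\end{multline}
where $O$ ranges over bounded operators. The next lemma collects standard facts; the comparison with relative entropy is due to Gao and Rouz\'e~\cite{GR}.

\begin{lemma}\label{lm:norms}
(a) $\|Z\|^2_\omega$ is jointly convex in $(Z,\omega)$. If $\omega\geq x\omega'$ with $x>0$, then $\|Z\|_\omega^2\leq\|Z\|_{\omega'}^2/x$.

(b) For a state $\rho$,
\[
D(\rho\|\omega)\leq\|\rho-\omega\|_\omega^2\leq\|\rho-\omega\|_{*,\omega}^2=\|\rho\|_{*,\omega}^2-1.
\]
If $\rho\leq2\omega$, then $\|\rho-\omega\|_\omega^2\leq4D(\rho\|\omega)$.

(c) $Q_0$, $Q_1$, and $\|\cdot\|_*$ are multiplicative under tensor products. If $\tr Z=0$, then
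\[
\Big\|\sum_{i=1}^M\omega^{\otimes(i-1)}\otimes Z\otimes\omega^{\otimes(M-i)}\Big\|^2_{\omega^{\otimes M}}=M\|Z\|_\omega^2.
\]

(d) If one of $Q_0(Z),Q_1(Z)$ is at most $q$ and the other is at most $q'$, then $\|Z\|_\omega^2\leq q\,(1+\log(1+q'/q))$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:norms}.
\end{proof}

\section{Covert QKD Setup}

Alice and Bob share a uniform secret seed of length $s$. Alice sends $n$ modes, which may be entangled with a memory in her lab. Her idle state is the vacuum. Each mode first passes through the probe $\cE=\Phi_{\tau,N}$, where $\tau>0$ and $N>0$. Nobody has access to the environment of the probe. Eve then applies an arbitrary joint channel to the $n$ modes, keeps a system $E$, and delivers $n$ modes to Bob. Without an attack, each mode passes through an \emph{honest channel} $\cN$ after the probe. Alice and Bob finally hold a finite discussion $C$ over an authenticated public channel and output $S_A$ and $S_B$. Each output is a key of length $K$ or the abort symbol $\bot$. The \emph{net key length} is $K-s$.

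A protocol is \emph{$\epsilon$-secure} if
\begin{enumerate}
\item $\PP(S_A\neq S_B)\leq\epsilon$ for every attack;
\item $\frac12\|\rho_{S_AEC}-\rho^{\rm unif}_{S_A}\otimes\rho_{EC}\|_1\leq\epsilon$ for every attack, where $\rho$ is the subnormalized state on $\{S_A\neq\bot\}$; and
\item $\PP(S_A=\bot)\leq\epsilon$ over the honest channel.
\end{enumerate}

When Alice is idle, the public channel carries the output of a \emph{cover routine}, which is a fixed measurement of Bob's modes that does not use the seed. Let $\rho^{\rm off}_{EC}$ be the state obtained by sending the vacuum through the probe and the attack and then running this routine. Let $\rho^{\rm on}_{EC}$ be the state produced by the protocol. The protocol is \emph{$\delta$-covert} if there is a cover routine such that, for every attack,
\begin{equation}
\tfrac12\|\rho^{\rm on}_{EC}-\rho^{\rm off}_{EC}\|_1\leq\delta.
\end{equation}
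It is \emph{strictly $\delta$-covert} if the routine ignores Bob's modes and outputs uniform bits. Strict covertness is the metric of~\cite{TB}. Both notions hide whether Alice transmits, and both need traffic on the public channel at idle times. Only the strict one also hides that Bob's detector is on.

We allow any single-mode honest channel whose output has finite energy when Alice is idle. The idle output of the probe is the thermal state $\vartheta$, a mixture of coherent states $\ket\gamma$ with $\gamma\sim\CN(N)$. Let $y$ be the heterodyne outcome on $\cN(\kb\gamma)$. Unless otherwise indicated, $\E$ and the $L^2$ norm $\|\cdot\|_2$ refer to this idle law of $(\gamma,y)$, taken independently across modes. Bob can shift and rotate his data, so we assume that $\E y=0$ and $c=\E[\bar\gamma y]\geq0$. The \emph{gain} $\eta$ and the \emph{noise} $\nu$ of $\cN$ are defined by
\begin{equation}\label{eq:moments}
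c=\sqrt\eta\,N,\qquad N_B=\E|y|^2-1=\eta N+\nu .
\end{equation}
For $\cN=\Phi_{\eta,\nu}$ these are the parameters of the channel. In general $\nu\geq\max\{0,\eta-1\}$, because the matrices in~\eqref{eq:gram} below are positive semidefinite.

\section{Role of the Noise}

\begin{theorem}\label{th:main}
If $\eta>\nu$, there is a constant $c_*>0$ with the following property. For every $\delta\in(0,1)$ and all large $n$, there is a $\delta$-covert, $\epsilon_n$-secure protocol with $\epsilon_n\to0$, $s=O(\sqrt n)$, and
\[
K-s\geq c_*\delta\sqrt n .
\]
Bob uses only heterodyne detection, and neither party needs a quantum memory.
\end{theorem}

\begin{theorem}\label{th:strict}
The conclusion of Theorem~\ref{th:main} holds with strictly $\delta$-covert protocols if
\begin{equation}\label{eq:strict}
\eta-\nu>\sqrt{\nu(1+\nu-\eta)(1+1/N)} .
\end{equation}
\end{theorem}

We prove both theorems in Section~\ref{sec:analysis}. The following converse applies to all protocols.

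\begin{theorem}\label{th:conv}
Let $\cN=\Phi_{\eta,\nu}$, and consider $\epsilon_n$-secure protocols with $\epsilon_n\to0$.

(i) If $\eta\leq\nu$, then $K-s\leq O(1)$.

(ii) If $\eta<1+\nu$ and the protocols are $\delta$-covert for a fixed $\delta<1$, then $K-s\leq O(\sqrt n)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}. Part (i) is the argument of~\cite{Curty} with the seed taken into account.
\end{proof}

The condition in (ii) excludes only the identity and the quantum-limited amplifiers. For every other phase-insensitive Gaussian channel, the largest covert net key length is therefore $\Theta(\sqrt n)$ if the channel is not entanglement breaking, and bounded if it is.

\section{Protocol Description}

We first describe a scheme on a fixed number of modes, and then a protocol that repeats it at hidden positions.

An input $\rho$ has \emph{density} $h$ if the probe maps it to $\E[h(\gamma)\kb\gamma]$. Densities may take negative values. The vacuum has density $1$, and $\kb\alpha$ has density $\exp[(2\sqrt\tau\re(\alpha\bar\gamma)-\tau|\alpha|^2)/N]$. Multiplying by $e^{|\alpha|^2}$ and comparing coefficients of $\alpha$ and $\alpha\bar\alpha$ gives the densities of the Fock-basis operators
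\begin{equation}\label{eq:dens}
\ket1\bra0:\ \frac{\sqrt\tau\,\bar\gamma}{N},\qquad
\kb1:\ 1+\frac{\tau(|\gamma|^2-N)}{N^2}.
\end{equation}

A \emph{block scheme} on $d$ modes consists of the following finite-valued variables.
\begin{itemize}
\item Alice draws $X$ and sends a pure state that depends on $X$ and has a density in $L^2$. Let $\bar h$ be the average density.
\item Bob heterodynes and computes a randomized function $Y$ of the outcomes. He publishes a function $J$ of $Y$, called the \emph{flag}.
\item The parties hold a private dialogue $T$ with a fixed number of alternating messages. Each message is a function of the speaker's variable, $J$, and the earlier messages.
\end{itemize}
With $E$ the environment of $\cN^{\otimes d}$, let $H_0=H(T|EJ)$. The \emph{balance} of the scheme is
\begin{equation}\label{eq:balance}
\Delta=H_0-H(T|XJ)-H(T|Y)-\log\|\bar h\|_2^2 .
\end{equation}
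The first term is the key that can be extracted from the dialogue. The next two are the key needed to encrypt it, and the last is the key needed to hide the position of the block.

The next lemma shows that $H_0$ can be certified by finitely many tests, even though nobody can measure the environment of the probe.

\begin{lemma}\label{lm:test}
For every $\xi>0$ there are a finite set of coherent test states, a finite partition of $\mathbb C^d$ into bins, and $\kappa>0$ with the following property. Let $\cN'$ be a $d$-mode channel used in place of $\cN^{\otimes d}$. If, for each test state, the law of the binned heterodyne outcome is within total variation $\kappa$ of the honest one, then $H(T|EJ)\geq H_0-\xi$, where $E$ is the environment of $\cN'$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:test}.
\end{proof}

Fix a scheme with $\Delta>0$, let $\xi=\Delta/22$, and take the tests of Lemma~\ref{lm:test}. In an \emph{active} block, Alice sends a uniformly chosen test state with probability $t$ and otherwise follows the scheme. Independently, with probability $t$, she marks the block as \emph{spare} and forgets what she sent. Active blocks that are neither tests nor spare are \emph{key blocks}. Let $h_t$ be the average density of an active block and $\beta=\|h_t\|_2^2$. We choose $t>0$ so small that
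\[
(1-t)^2H_0\geq H_0-\xi,\qquad\log\beta\leq\log\|\bar h\|_2^2+\xi,
\]
and so that the type of a block, together with the label of its test state, has entropy less than $\xi$.

Let $\ell$ be the largest integer with $d\ell m\leq n$, where $m=\lceil\beta\ell/\delta^2\rceil$. Then $\ell\sim\delta\sqrt{n/(d\beta)}$. We group the modes into $\ell$ frames of $m$ blocks and leave any remaining modes idle.
\begin{enumerate}
\item A part of the seed of length $\ell(\log\beta+\xi)$ selects a word from a fixed codebook in $\{1,\dots,m\}^\ell$. This word specifies one active block in each frame. Alice sends the vacuum in all other blocks.
\item Bob computes $Y$ and publishes $J$ for \emph{every} block, active or not.
\item Alice describes the types and test labels with a message of length $\ell\xi$, or signals an abort if they are atypical.
\item The parties carry out the dialogue on all key blocks, using Slepian--Wolf coding~\cite{SW} for each message. They set $T=\bot$ on the other active blocks. By the chain rule, a total length $\ell(H(T|XJ)+H(T|Y)+\xi)$ suffices over the honest channel.
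\item Alice sends a two-universal hash, of length $\ell\xi$, of her copy of $T^\ell$. Bob accepts if no abort was signaled, the hash matches his copy, and the frequencies of key blocks and of all pairs (test state, bin) are within $\kappa'$ of their honest values. He sends his decision. The constant $\kappa'>0$ is chosen below.
\item On acceptance, both parties apply a two-universal hash to $T^\ell$, with output length $K=\ell(H_0-6\xi)$.
\end{enumerate}
The messages of steps 3--5 have fixed lengths, are sent even after a failure, and are encrypted with one-time pads taken from the seed. The hash functions are chosen by fresh uniform bits, which are always sent in the clear. Rounding lengths to whole bits costs $O(1)$, so
\begin{equation}\label{eq:net}
K-s\geq\ell(\Delta-11\xi)-O(1)=\ell\Delta/2-O(1).
\end{equation}

\section{Protocol Analysis}\label{sec:analysis}

\begin{theorem}\label{th:block}
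If some block scheme has $\Delta>0$, the conclusion of Theorem~\ref{th:main} holds. If its flag is constant, the protocols are strictly $\delta$-covert.
\end{theorem}

In view of~\eqref{eq:net}, Theorem~\ref{th:block} follows from the next two subsections. We then construct schemes with positive balance.

\subsection{Covertness}

As in~\cite{TB}, we use PPM with a resolvability codebook. For $z\in\{1,\dots,m\}^\ell$, let $h^z$ be the product of the densities $h_t$ at the positions $z$. Since $\E h_t=1$, we have $\E[h^zh^{z'}]=\beta^{\#\{i:z_i=z_i'\}}$. Draw $L\geq e^{\ell\xi}\beta^\ell$ words independently and uniformly. Averaged over this draw, $\|L^{-1}\sum_zh^z-1\|_2^2$ is at most
\[
\frac{\beta^\ell}{L}+\Big(1+\frac{\beta-1}m\Big)^\ell-1\leq e^{-\ell\xi}+e^{\delta^2}-1\leq4\delta^2
\]
for large $\ell$. Fix a codebook that meets this bound. Since $\|\E[h\kb\gamma]\|_1\leq\|h\|_2$, the average output of the probe is within trace distance $\delta$ of $\vartheta^{\otimes n}$.

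The cover routine publishes the flags of step 2, followed by uniform bits. In the protocol, the ciphertexts and hash descriptions are uniform and independent of $E$ and the flags. Thus $\rho^{\rm on}_{EC}$ and $\rho^{\rm off}_{EC}$ arise by applying the same channel to the two average outputs of the probe, and the protocol is $\delta$-covert. A constant flag need not be sent, and then covertness is strict.

\subsection{Security}

Over the honest channel, the law of large numbers and the Slepian--Wolf theorem show that the abort probability vanishes. Under any attack, different copies of $T^\ell$ pass step 5 with probability at most $e^{-\ell\xi}$. If the two copies agree, induction on the messages shows that both equal the dialogue determined by $X^\ell$ and $Y^\ell$. It remains to prove that the hash of this true $T^\ell$ is secret.

We give Eve the active positions and Bob's data from all other blocks. An active block at the output of the probe is one half of a pure state $\Omega_{AQ}$, where $A$ contains Alice's label and the environment of the probe. Alice's choice is recovered by measuring the label. In spare blocks the label is not used, so we may instead apply any measurement to the whole of $A$. This device is known as virtual tomography~\cite{Baeuml}.

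Let $W$ record the type of the block, together with the test state and bin in a test block, or the virtual outcome in a spare block. For an arbitrary state $\omega_{AB}$ of $A$ and Bob's block, let $P_\omega$ be the law of $W$, and let $\varphi(\omega)=H(T|EJW)$ with $E$ purifying $\omega$. The function $\varphi$ is uniformly continuous in trace norm, by Uhlmann's theorem and the continuity of conditional entropy for finite $T$~\cite{Winter}. It is convex, since the purifier of a mixture can find out which component occurred. Let $P_0$ be the honest law of $W$.

\emph{A single-block bound.} We claim that there is a virtual measurement with finitely many outcomes such that
\begin{equation}\label{eq:local}
\varphi(\omega)\geq H_0-3\xi
\end{equation}
whenever $P_\omega$ is close enough to $P_0$. Take an informationally complete measurement on a finite-dimensional subspace that carries nearly all of $\Omega_A$, with one more outcome for its complement. By enlarging the subspace and shrinking the neighborhood of $P_0$, we can force $\omega_A$ to be arbitrarily close to $\Omega_A$. By Uhlmann's theorem, $\omega$ is then arbitrarily close to a state $\omega'$ with $\omega'_A=\Omega_A$. Such a state equals $(\mathrm{id}\otimes\cN')(\Omega)$ for some channel $\cN'$. When these errors are small enough, $\cN'$ satisfies the hypothesis of Lemma~\ref{lm:test}. Hence $\varphi(\omega')\geq(1-t)^2(H_0-\xi)\geq H_0-2\xi$, and continuity gives~\eqref{eq:local}.

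The set $\{(P_\omega,u):u\geq\varphi(\omega)\}$ is convex, and by~\eqref{eq:local} its closure misses $(P_0,H_0-4\xi)$. It contains $(P_0,u)$ for large $u$, so a strictly separating hyperplane is not vertical. We obtain an affine function $f$ with
\[
f(P_\omega)\leq\varphi(\omega)\ \text{ for all }\omega,\qquad f(P_0)\geq H_0-4\xi .
\]
Choose $\kappa'$ so that $f\geq H_0-5\xi$ on distributions whose entries are all within $\kappa'$ of $P_0$. Let $\cA$ be the event that the empirical law of $W^\ell$ is such a distribution. Eve cannot change the marginal $\Omega_A^{\otimes\ell}$, so the virtual frequencies are within $\kappa'$ with probability $1-o(1)$, uniformly over attacks. Step 5 checks the remaining frequencies. Acceptance without $\cA$ thus has probability $o(1)$.

\emph{Coherent attacks.} We use the following case of the generalized entropy accumulation theorem with testing~\cite{GEAT}. Consider channels $E_{i-1}\to T_iW_iE_i$, $i\leq\ell$, on finite-dimensional systems, where $T_i$ and $W_i$ are classical and $E_i$ contains a copy of $W^i$. Suppose that an affine $f$ satisfies $f(P_{W_i})\leq H(T_i|E_i\tilde E)$ for every input on $E_{i-1}\tilde E$. Let $\cA$ be an event determined by $W^\ell$, with $\PP(\cA)\geq\epsilon$, on which $f$ of the empirical law is at least $h$. Then, conditioned on $\cA$,
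\[
H^\epsilon_{\min}(T^\ell|E_\ell)\geq\ell h-O(\sqrt\ell),
\]
with a constant that depends only on $\epsilon$, $f$, and the classical alphabets.

Let $E_i$ consist of Eve's system, the blocks not yet measured, and $J^i,W^i$. The $i$th channel measures block $i$. By data processing, $H(T_i|E_i\tilde E)\geq\varphi(\omega)$, where $\omega$ is the marginal of the input on that block. The theorem therefore applies with $h=H_0-5\xi$. Giving Eve the acceptance bit lowers the min-entropy by at most $\log2$. Since $K=\ell(H_0-6\xi)$, the leftover hash lemma~\cite{Renner} bounds the secrecy error on the event of acceptance and $\cA$ by $O(\epsilon)+o(1)$. The same bound is trivial if $\PP(\cA)<\epsilon$.

This bound holds for every finite-dimensional state of the $\ell$ blocks and Eve, and it does not depend on the dimensions. It extends to all states by approximation in trace norm. Since $\epsilon>0$ is arbitrary, Theorem~\ref{th:block} follows.\qed

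\subsection{Weak signals}

Let $V$ be an isometric extension of $\cN$, with outputs $B$ and $E$. Let $\pi_{\gamma,y}$ be the pure state of $E$ obtained by normalizing $\bra yV\ket\gamma$. For any number of modes, define
\[
\cM(h)=\E[h(\gamma,y)\,\pi_{\gamma,y}],\qquad\sigma=\cM(1).
\]
Suppose that the input has density $h(\gamma)$ and that an event has probability $g(y)$ given Bob's outcomes. The subnormalized state of $E$ on that event is then $\cM(hg)$, and its trace is $\E[hg]$. We abbreviate $\|\cdot\|_{*,\sigma}$ to $\|\cdot\|_*$.

Both $\tr(\pi OO^\dagger)$ and $\tr(\pi O^\dagger O)$ are at least $|\tr(\pi O)|^2$. So~\eqref{eq:var}, with $\omega=\cM(g)$, gives $Q_x(\cM(hg))\leq\E[g|h|^2]$ for all $x$. Together with $\|Z\|_*^4\leq Q_0(Z)Q_1(Z)$, this yields
\begin{equation}\label{eq:L2}
\|\cM(hg)\|^2_{\cM(g)}\leq\E[g|h|^2],\quad\|\cM(h)\|_*\leq\|h\|_2 .
\end{equation}

The following lemma is the central step.

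\begin{lemma}\label{lm:amp}
Suppose that $\eta>\nu$. There are an integer $k$, pure $k$-mode states $\phi_\mu$ for real $\mu$, and a bounded real function $G(y_1,\dots,y_k)$ with $\E G=0$ such that the density of $\phi_\mu$ is
\[
h_\mu=1+\mu F+O(\mu^2)\quad\text{in }L^2,
\]
where $\E F=0$ and
\begin{equation}\label{eq:amp}
\|\cM(F)\|_\sigma,\ \|\cM(G)\|_\sigma\leq1,\quad\Gamma=\E[FG]\geq128 .
\end{equation}
Under~\eqref{eq:strict}, the same holds with $\|\cdot\|_*$ in place of $\|\cdot\|_\sigma$.
\end{lemma}

\begin{proof}
Consider one mode first. Let $\hat a$ and $\hat b$ be the annihilation operators at the input and output of $\cN$. Put $\varrho=N/(N+1)$ and $\Psi=V\vartheta^{1/2}$. We have $\E[\bar\gamma\kb\gamma]=\vartheta\hat a^\dagger=\varrho\,\hat a^\dagger\vartheta$ and $\int\bar y\kb y\,d^2y/\pi=\hat b^\dagger$. Therefore
\begin{align*}
\cM(\bar\gamma)&=\tr_B[(\varrho V\hat a^\dagger\vartheta^{1/2})\Psi^\dagger]=\tr_B[\Psi(V\hat a\vartheta^{1/2})^\dagger],\\
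\cM(\bar y)&=\tr_B[(\hat b^\dagger\Psi)\Psi^\dagger]=\tr_B[\Psi(\hat b\Psi)^\dagger].
\end{align*}
The four operators in parentheses are Hilbert--Schmidt, since the energies are finite. The Gram matrices of the left pair and of the right pair are
\begin{equation}\label{eq:gram}
A_0=\begin{pmatrix}\varrho N&c\\c&N_B+1\end{pmatrix},\quad
A_1=\begin{pmatrix}N&c\\c&N_B\end{pmatrix}.
\end{equation}
If $Z=\tr_B(\Xi\Psi^\dagger)$ and $O$ acts on $E$, the Cauchy--Schwarz inequality gives $|\tr(O^\dagger Z)|^2\leq\tr(\Xi^\dagger\Xi)\tr(\sigma O^\dagger O)$. By~\eqref{eq:var}, $Q_0(Z)\leq\tr(\Xi^\dagger\Xi)$. Taking adjoints gives the same bound on $Q_1(\tr_B(\Psi\Xi^\dagger))$. Hence, for $v\in\mathbb C^2$ and $Z_v=v_1\cM(\bar\gamma)+v_2\cM(\bar y)$,
\begin{equation}\label{eq:onesided}
Q_0(Z_v)\leq v^\dagger A_0v,\qquad Q_1(Z_v)\leq v^\dagger A_1v .
\end{equation}

On $k$ modes, let $F_k=2\re(\gamma_1\cdots\gamma_k)$ and $G_k=2\re(y_1\cdots y_k)$. Both have mean zero, and
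\[
\E[F_kG_k]=2c^k+2\re\big((\E[\gamma y])^k\big)\geq2c^k
\]
for infinitely many $k$. By~\eqref{eq:onesided} and Lemma~\ref{lm:norms}(c,d),
\[
\|\cM(F_k)\|_\sigma^2\leq O(k)(\varrho N)^k,\quad
\|\cM(G_k)\|_\sigma^2\leq O(k)N_B^k .
\]
The first exponential factor comes from $A_0$ and the second from $A_1$. By~\eqref{eq:moments},
\[
c^2-\varrho NN_B=\varrho N(\eta-\nu)>0 .
\]
The product of the two norms is thus $o(c^k)$.

We next prove the same for $\|\cdot\|_*$ under~\eqref{eq:strict}. Let $A_*$ be the Gram matrix of $\cM(\bar\gamma),\cM(\bar y)$ for this norm. Expanding
\[
\sum_{i,j}\big|(Z_v)_{ij}\lambda_j^{-1/2}+(Z_{v'})_{ij}\lambda_i^{-1/2}\big|^2\geq0
\]
and using~\eqref{eq:onesided} shows that $\left(\begin{smallmatrix}A_0&A_*\\A_*&A_1\end{smallmatrix}\right)\geq0$. The largest Hermitian off-diagonal block with this property is the geometric mean $A=A_0\#A_1$, so $A_*\leq A$~\cite[Ch.~4]{Bhatia}. Put $d_i=\sqrt{\det A_i}$, so that $d_0^2=\varrho N(1+\nu-\eta)$ and $d_1^2=N\nu$. Since $\det(A_0-A_1)=-\varrho$, the formula for the geometric mean of $2\times2$ matrices~\cite[Ch.~4]{Bhatia} reads
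\[
A=\frac{d_1A_0+d_0A_1}{\sqrt{(d_0+d_1)^2+\varrho}},\qquad\det A=d_0d_1 ,
\]
where singular cases follow by continuity. Substituting in $A_{11}A_{22}=A_{12}^2+d_0d_1$, with $\zeta=\sqrt{\varrho\nu(1+\nu-\eta)}$, gives
\[
c^2-A_{11}A_{22}=\frac{N^2\big(\varrho(\eta-\nu)-\zeta\big)(1+\nu+\zeta)}{(d_0+d_1)^2+\varrho}.
\]
This is positive under~\eqref{eq:strict}. By multiplicativity, $\|\cM(F_k)\|_*\|\cM(G_k)\|_*\leq4(A_{11}A_{22})^{k/2}=o(c^k)$.

In either case, for a suitable large $k$ there are positive multiples $F$ of $F_k$ and $G$ of $G_k$ that satisfy~\eqref{eq:amp} with strict inequalities. By~\eqref{eq:L2}, these inequalities survive truncating $G$ at a high level and recentering it. Finally, let $\phi_\mu$ be the normalization of $\ket0^{\otimes k}+b\mu\ket1^{\otimes k}$. By~\eqref{eq:dens}, its density is $1+b\mu(\sqrt\tau/N)^kF_k+O(\mu^2)$, and we choose $b$ to make the linear term equal to $\mu F$.
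\end{proof}

We call a group of $k$ modes a \emph{cell}. In both schemes below, a block consists of $M$ cells, and $F_i,G_i$ denote $F,G$ on cell $i$.

\subsection{Proof of Theorem~\ref{th:main}}

Let $\theta=1/(16\sqrt M)$, with $M$ large enough that $\theta|G|\leq1/2$. Alice draws a uniform sign $X$ and sends $\phi_{X\mu}^{\otimes M}$. In each cell Bob draws a sign, equal to $v$ with probability $(1+v\theta G_i)/2$. If all $M$ signs agree, he sets $J=1$ and lets $Y$ be their common value. Otherwise he sets $J=Y=0$. The dialogue is Alice's single message $T=XJ$. We fix $M$ and then let $\mu\to0$.

Given $X=x$, the density of the block is $1+x\mu S+O(\mu^2)$, where $S=\sum_iF_i$. Thus $\bar h=1+O(\mu^2)$, and $\|\bar h\|_2^2=1+\|\bar h-1\|_2^2=1+O(\mu^4)$. The balance becomes
\begin{multline}\label{eq:bal1}
\Delta=\PP(J=1)\big[I(X;Y|J=1)\\-I(X;E|J=1)\big]-O(\mu^4).
\end{multline}
It suffices to show that the bracket is at least a positive multiple of $\mu^2$.

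Put $g_v=\prod_i(1+v\theta G_i)$, $g=(g_++g_-)/2$, and $r=M\theta\Gamma\geq8\sqrt M$. Then $\E g_v=1$ and $\E[Sg_v]=vr$. Hence $\PP(J=1)\to2^{1-M}$, and $\PP(x,v|J=1)=(1+xv\mu r)/4+O(\mu^2)$. It follows that
\begin{equation}\label{eq:bob}
I(X;Y|J=1)=\tfrac12r^2\mu^2+o(\mu^2).
\end{equation}

Let $\sigma_v=\cM(1+v\theta G)\geq\sigma/2$ on one cell, and let $\omega=\cM(g)=(\sigma_+^{\otimes M}+\sigma_-^{\otimes M})/2$. Since $\E[Sg]=0$, Eve's state given $X=x$ and $J=1$ is $\omega+x\mu\cM(Sg)+O(\mu^2)$. By~\eqref{eq:L2}, the error term can be measured in $\|\cdot\|_\omega$. Mutual information is at most the average divergence from any fixed state, so Lemma~\ref{lm:norms}(b) gives
\begin{equation}\label{eq:eve}
I(X;E|J=1)\leq\mu^2\|\cM(Sg)\|_\omega^2+o(\mu^2).
\end{equation}
We split Eve's signal as
\[
\cM(Sg)=\tfrac12\sum_v\cM\big((S-vr)g_v\big)+r\,(\sigma_+^{\otimes M}-\omega).
\]
The first part is what she learns directly about $X$. The second is what she learns through Bob's sign.

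The operator $Z=\cM((F-v\theta\Gamma)(1+v\theta G))$ is traceless. By~\eqref{eq:L2} and~\eqref{eq:amp}, $\|Z\|_\sigma\leq1+O(\theta)$, so $\|Z\|^2_{\sigma_v}\leq4$ for large $M$. Lemma~\ref{lm:norms}(c) bounds the squared norm of $\cM((S-vr)g_v)$ at $\sigma_v^{\otimes M}$ by $4M$. By joint convexity, the first part has $\omega$-norm at most $2\sqrt M\leq r/4$.

For the second part, $D(\sigma_+\|\sigma_-)\leq\|2\theta\cM(G)\|^2_{\sigma_-}\leq8\theta^2$. Since $\sigma_+^{\otimes M}\leq2\omega$, Lemma~\ref{lm:norms}(b) and convexity of $D$ give
\begin{align*}
\|\sigma_+^{\otimes M}-\omega\|_\omega^2&\leq4D(\sigma_+^{\otimes M}\|\omega)\\
&\leq2M\,D(\sigma_+\|\sigma_-)\leq1/16 .
\end{align*}
Therefore $\|\cM(Sg)\|_\omega\leq r/2$. By~\eqref{eq:bal1}--\eqref{eq:eve}, $\Delta\geq2^{-M-1}r^2\mu^2+o(\mu^2)$, which is positive for small $\mu$. Theorem~\ref{th:block} completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:strict}}

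Without a public flag, everything that Eve knows about Bob's selection is charged to the balance. The parties therefore search gradually for the coincidence of two rare events, and stop at the first negative answer.

Take $F$ and $G$ from the second part of Lemma~\ref{lm:amp}, and let $g_\theta=1+\theta G$. As $\theta\to0$, we have $\E[h_\theta g_\theta]=1+\Gamma\theta^2+O(\theta^3)$. By~\eqref{eq:L2} and~\eqref{eq:amp}, each of the states $\cM(h_\theta)$, $\cM(g_\theta)$, and $\cM(h_\theta g_\theta)/\E[h_\theta g_\theta]$ is within $2\theta+O(\theta^2)$ of $\sigma$ in $\|\cdot\|_*$. Fix $\theta>0$ so small that $\theta|G|\leq1/2$, that $\E[h_\theta g_\theta]\geq e^{15\theta^2}$, and that the three squared distances are at most $5\theta^2$.

Let $h$ and $g$ be the products of $h_\theta$ and $g_\theta$ over $M$ cells. From now on $\sigma$ refers to the whole block. Put $\chi=e^{5\theta^2M}$, $\Lambda=\E[hg]$, and
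\[
\rho_A=\cM(h),\quad\rho_B=\cM(g),\quad\rho_{AB}=\cM(hg)/\Lambda .
\]
All three are states of $E$. By Lemma~\ref{lm:norms}(b,c), each is within $\sqrt\chi$ of $\sigma$ in $\|\cdot\|_*$, and
\begin{equation}\label{eq:ladder}
\chi^3\leq\Lambda\leq\max g\leq2^M,\quad D(\rho_{AB}\|\sigma)\leq\log\chi .
\end{equation}
Here $\Lambda\leq\max g$ because $\Lambda$ is the mean of $g$ when the input is $\phi_\theta^{\otimes M}$.

\emph{The scheme.} Let $a_j=2^{j-M}$ and let $p>0$ be small. Alice draws $X\in\{-1,0,\dots,M\}$ with $\PP(X\geq j)=p2^{-j}$ for $0\leq j\leq M$. She sends $\phi_\theta^{\otimes M}$ if $X=M$, and the vacuum otherwise. Given $X\geq j$, her density is $1+a_j(h-1)$. Bob draws $Y$ from the same set, with
\[
\PP(Y=j\,|\,y)=\begin{cases}
\frac12(1-a_0(g-1)),&j=-1,\\
2^{-j-2},&0\leq j<M,\\
2^{-M-1}g,&j=M.
\end{cases}
\]
Then $\PP(Y\geq j\,|\,y)=2^{-j-1}(1+a_j(g-1))$ for $j\geq0$. For $j=0,\dots,M$ in turn, Alice says whether $X\geq j$, and then Bob says whether $Y\geq j$. After the first ``no'' all messages are blank. There is no flag.

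We fix $M$ and then let $p\to0$. Since $\bar h=1+O(p)$ and $T$ is a function of $(X,Y)$, the balance is
\[
\Delta=I(X;Y)-I(X;Y|T)-I(T;E)-O(p^2).
\]
Let $P$ be the true law, and let $P^0$ be the product of the law of $X$ and the idle law of $Y$. Each transcript corresponds to a rectangle of values of $(X,Y)$, so $P^0$ is still a product given $T$. The chain rule for $D(P_{XY}\|P^0_{XY})$ then gives
\[
I(X;Y)+D(P_Y\|P_Y^0)\geq D(P_T\|P^0_T)+I(X;Y|T).
\]
Moreover $D(P_Y\|P^0_Y)=O(p^2)$. Writing $\rho_u$ for Eve's state given $T=u$, we obtain
\begin{equation}\label{eq:bal2}
\Delta\geq D(P_T\|P_T^0)-\sum_uP(u)D(\rho_u\|\sigma)-O(p^2).
\end{equation}

Let $w=p\,4^{-M}/2$. The transcript with no negative answer has probability $w$ under $P^0$ and $w\Lambda$ under $P$. Since $x\log x-x+1\geq0$,
\begin{equation}\label{eq:gain}
D(P_T\|P^0_T)\geq w(\Lambda\log\Lambda-\Lambda).
\end{equation}
We bound the sum in~\eqref{eq:bal2} term by term, using Lemma~\ref{lm:norms}(b).
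\begin{itemize}
\item If there is no negative answer, $\rho_u=\rho_{AB}$. By~\eqref{eq:ladder}, the term is at most $\frac13w\Lambda\log\Lambda$.
\item If Alice stops at $j=0$, then $\rho_u=\sigma$ and the term is zero.
\item If Alice stops at $j\geq1$, she sent the vacuum. Then $P(u)=p4^{-j}$ and $\rho_u-\sigma=a_{j-1}(\rho_B-\sigma)$, so the term is at most $w\chi/2$.
\item If Bob stops at $j\geq1$, then $Y=j-1$, whose probability does not depend on $y$. Then $P(u)=p4^{-j}/2$ and $\rho_u-\sigma=a_j(\rho_A-\sigma)$, so the term is at most $w\chi$.
\item If Bob stops at $j=0$, put $a=a_0$ and $\Lambda'=1-a^2(\Lambda-1)\geq1/2$. Then $P(u)=p\Lambda'/2$ and
\begin{align*}
\Lambda'(\rho_u-\sigma)={}&a(1+a)(\rho_A-\sigma)\\
&-a(1-a)(\rho_B-\sigma)\\
&-a^2\Lambda(\rho_{AB}-\sigma).
\end{align*}
Since $a\Lambda\leq1$, the right side has norm at most $3a\sqrt\chi$. The term is at most $18w\chi$.
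\end{itemize}
Combining these bounds with~\eqref{eq:bal2} and~\eqref{eq:gain} yields
\[
\Delta\geq w\big[\tfrac23\Lambda\log\Lambda-\Lambda-(\tfrac32M+18)\chi\big]-O(p^2).
\]
Because $\Lambda\geq\chi^3$ and $\chi$ grows exponentially in $M$, the bracket is positive for large $M$. Since $w$ is proportional to $p$, we have $\Delta>0$ for small $p$, and Theorem~\ref{th:block} applies.\qed

\subsection{Example}

A beam splitter with transmissivity $\eta<1$ and a bath of $\bar n$ photons has $\nu=(1-\eta)\bar n$. Covert key expansion of order $\sqrt n$ is possible if and only if $\eta>\bar n/(\bar n+1)$. It is possible with strict covertness if
\[
\frac{\eta}{1-\eta}>\bar n+\sqrt{\bar n(\bar n+1)(1+1/N)} .
\]
For $\bar n=0$, this holds at every positive transmissivity and for every probe. As $N\to\infty$, the threshold tends to $\eta=\sqrt{\bar n/(\bar n+1)}$. In decibels, this is half the largest loss that ordinary QKD tolerates.

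Reading the noise parameters of the example in~\cite{TB} as bath photon numbers gives $N=0.0066$ and $\bar n=0.01$. Theorem~\ref{th:strict} then applies for $\eta\geq0.556$, and Theorem~\ref{th:main} for $\eta\geq0.01$, a loss of $20$~dB. Whether strict covertness can reach the entanglement-breaking threshold when $\bar n>0$ remains open.

\appendix

\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}

Both parts use a list argument. Let $R$ be the seed. Suppose that Eve implements the honest channel and obtains a classical record $z$. Let $\tilde P$ be any subprobability measure on $(R,z,C,S_A,S_B)$ under which $S_A$ and $S_B$ are independent given $(R,z,C)$. For $L\geq1$ and each $(z,C)$, list the values of $S_A$ that have conditional $\tilde P$-probability at least $1/L$ for some value of $R$. The list has at most $Le^s$ entries. Let $\cA$ be the event that $S_A=S_B\neq\bot$ and this key is not on the list. Conditional independence and $\epsilon_n$-security give, respectively,
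\begin{equation}\label{eq:list}
\tilde P(\cA)\leq1/L,\qquad\PP(\cA)\geq1-3\epsilon_n-Le^{s-K}.
\end{equation}
Given $R$, each outcome $u=(C,S_A,S_B)$ corresponds to a product measurement operator $O^A_u\otimes O^B_u$. The required independence therefore holds whenever Alice and Bob have a product state given $(R,z)$.

\emph{Part (i).} Eve heterodynes each mode, with outcome $z$, and sends Bob a thermal state of $\nu-\eta$ photons displaced by $\sqrt\eta z$. This implements $\Phi_{\eta,\nu}$ and leaves a product state given $(R,z)$. Taking $\tilde P=\PP$ and $L=2$ in~\eqref{eq:list} bounds $K-s$.

\emph{Part (ii).} We first bound the photon number. Eve may keep the output of the probe and count its photons. By phase covariance, the count depends only on the Fock-diagonal part of the input. For a Fock input with $j$ photons in total, it has mean $nN+\tau j$ and variance $O(n+j)$. Let $m=\lceil c_1\sqrt n\rceil$, and let Eve compare the count with $nN+\tau m/2$. By Chebyshev's inequality, this test distinguishes $j=0$ from $j>m$ with arbitrarily small error when $c_1$ is large. Covertness thus implies that, for suitable constants $c_1$ and $\delta'<1$, Alice's input has more than $m$ photons with probability at most $\delta'$.

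For each seed value, purify Alice's state within her lab, and let $\psi_j$ be its unnormalized component with exactly $j$ transmitted photons. We suppress the seed, over which all probabilities below are averaged. Let $P_j$ be the measure obtained by running the protocol on $\psi_j$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:trunc}
\PP(\cA)^{1/2}\leq\sqrt{\delta'}+\Big((m+1)\sum_{j\leq m}P_j(\cA)\Big)^{1/2}.
\end{equation}

Next we replace the probe by a measurement. In multi-index notation, a loss channel of transmissivity $x$ maps $\kb{\psi_j}$ to
\[
\sum_{i}x^{j-|i|}(1-x)^{|i|}\,\hat a^i\kb{\psi_j}\hat a^{\dagger i}/i! .
\]
Compare $x=\tau/(N+1)$ with $x=\varrho=N/(N+1)$ and use~\eqref{eq:factor}. As an operator, the output of the probe on $\psi_j$ is at most $c_2^m$ times that of $\Phi_{N,N}$, where $c_2=1/\min\{\varrho,1-\varrho\}$. The channel $\Phi_{N,N}$ heterodynes and prepares a coherent state. Its output, including Alice's memory, is
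\[
\E\big[\kb{v_j(\lambda)}\otimes\kb{\sqrt N\lambda}\big].
\]
Here $\lambda\sim\CN(1)^{\otimes n}$, and $\ket{v_j(\lambda)}=e^{|\lambda|^2/2}\langle\lambda|\psi_j\rangle$ is a vector-valued homogeneous polynomial of degree $j$ in $\bar\lambda$.

Now let Eve implement $\cN$ by~\eqref{eq:factor} and heterodyne the lost light. Since $\eta<1+\nu$, some light is lost. On input $\ket{\sqrt N\lambda}$, her rescaled record is $z=\kappa\lambda+\sqrt{1-\kappa^2}\,w$, with a constant $\kappa\in(0,1)$ and $w\sim\CN(1)^{\otimes n}$. Given $\lambda$, this record is independent of Bob's state $\rho_\lambda$. Define
\begin{gather*}
f_{uj}(\lambda)=\bra{v_j(\lambda)}O^A_u\ket{v_j(\lambda)},\quad g_u(\lambda)=\tr(O^B_u\rho_\lambda),\\
\tilde f_{uj}(z)=\E[f_{uj}(\lambda)\,|\,z].
\end{gather*}
We have shown that
\begin{equation}\label{eq:dom}
\sum_{j\leq m}P_j(\cA)\leq c_2^m\sum_{u,\,j\leq m}\E[f_{uj}(\lambda)g_u(\lambda)1_\cA].
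\end{equation}
Let $\tilde P$ be the measure defined by the sum on the right with $\tilde f_{uj}(z)$ in place of $f_{uj}(\lambda)$. Both measures have total mass at most one. The measure $\tilde P$ comes from a product state given $(R,z)$, so~\eqref{eq:list} applies to it.

We claim that, whenever $f=f_{uj}$ is not identically zero,
\begin{equation}\label{eq:ratio}
\E[f(\lambda)/\tilde f(z)\,|\,\lambda]\leq c_3^m,\qquad c_3=e^2/\kappa^4 .
\end{equation}
Write $f=\|q\|^2$ with $q=(O_u^A)^{1/2}v_j$. Then $\tilde f(z)$ is the squared Gaussian $L^2$ norm of $w'\mapsto q(\kappa z+\sqrt{1-\kappa^2}w')$, which is a polynomial of degree at most $m$ in $\bar w'$. On such polynomials, differentiation in a unit direction is an annihilation operator and has norm at most $\sqrt m$. Hence $\log\tilde f$ is Lipschitz in $z$ with constant $2\kappa\sqrt{m/(1-\kappa^2)}$. For fixed $\lambda$, it is Lipschitz in $w$ with constant at most $2\sqrt m$. Gaussian concentration~\cite[Thm.~5.5]{BLM}, for real coordinates of variance $1/2$, gives
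\[
\E[\tilde f(z)|\lambda]\;\E[1/\tilde f(z)|\lambda]\leq e^{2m}.
\]
Two applications of Jensen's inequality and the mean value property give
\[
\E[\tilde f(z)|\lambda]\geq\|q(\kappa^2\lambda)\|^2\geq\kappa^{4m}f(\lambda).
\]
These two bounds prove~\eqref{eq:ratio}.

By the Cauchy--Schwarz inequality and~\eqref{eq:ratio}, the right side of~\eqref{eq:dom} is at most $c_2^m(c_3^m\tilde P(\cA))^{1/2}\leq c_2^m(c_3^m/L)^{1/2}$. Suppose that $(K-s)/\sqrt n\to\infty$ along a subsequence, and take $L=e^{(K-s)/2}$. Then~\eqref{eq:trunc} gives $\limsup\PP(\cA)\leq\delta'<1$, whereas~\eqref{eq:list} gives $\PP(\cA)\to1$. This contradiction proves (ii).\qed

\section{Proof of Lemma~\ref{lm:norms}}\label{app:norms}

Part (a) follows from~\eqref{eq:var}, which is a supremum of functions that are linear in $(Z,\omega)$ and nonincreasing in $\omega$.

For (b), let $\omega_x=(1-x)\omega+x\rho$. In finite dimension, Taylor's formula gives
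\[
D(\rho\|\omega)=\int_0^1(1-x)\|\rho-\omega\|^2_{\omega_x}\,dx .
\]
This also holds for unnormalized operators if $D$ includes the term $\tr(\omega-\rho)$. We have $\omega_x\geq(1-x)\omega$, and $\omega_x\leq2\omega$ when $\rho\leq2\omega$. Part (a) then gives both comparisons with $D$. In infinite dimension, compress both states to the span of the leading eigenvectors of $\omega$ and pass to the limit. The norms converge by their definition, and $D$ converges by~\cite{Lindblad}. The inequality $\|Z\|_\omega\leq\|Z\|_{*,\omega}$ holds because the logarithmic mean is at least the geometric mean. The final identity holds because the $*$-inner product of $\omega$ with $Z$ is $\tr Z$.

Part (c) follows by working in a product eigenbasis. In the last identity, each diagonal term equals $\|Z\|_\omega^2$ and each cross term equals $|\tr Z|^2=0$.

For (d), suppose by symmetry that $Q_0\leq q$ and $Q_1\leq q'$. Then $Q_x\leq\min\{q/(1-x),q'/x\}$. The integral of this bound is $q\log(1+q'/q)+q'\log(1+q/q')$, and its second term is at most $q$.\qed

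\section{Proof of Lemma~\ref{lm:test}}\label{app:test}

Let $\alpha_1,\alpha_2,\dots$ be dense in $\mathbb C^d$, and put $\rho_i=\cE^{\otimes d}(\kb{\alpha_i})$. The $j$th candidate test uses $\alpha_1,\dots,\alpha_j$ and $\kappa=1/j$. Its bins are the dyadic cubes of side $2^{-j}$ in $[-j,j)^{2d}$, together with the complement of this region. If the lemma fails, there is for each $j$ a channel $\cN_j$ that passes the $j$th test and has $H(T|EJ)<H_0-\xi$.

Fix $i$. The heterodyne operator of a bounded cube is compact. Every weak-$*$ limit point of $\cN_j(\rho_i)$ therefore gives each dyadic cube the same probability as $\cN^{\otimes d}(\rho_i)$. Heterodyne statistics determine an operator, so every limit point equals this state. Weak convergence of states to a state implies convergence in trace norm~\cite{Holevo}. Thus $\cN_j(\rho_i)\to\cN^{\otimes d}(\rho_i)$ for each $i$.

The $\rho_i$ span a dense subspace of the trace class. Indeed, suppose that a bounded $O$ satisfies $\tr(O\rho_i)=0$ for all $i$. Then the convolution of the bounded function $\gamma\mapsto\bra\gamma O\ket\gamma$ with a Gaussian vanishes everywhere. The Fourier transform of a Gaussian has no zeros, so this function is zero, and hence $O=0$.

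It follows that $\mathrm{id}\otimes\cN_j$ converges to $\mathrm{id}\otimes\cN^{\otimes d}$ on every state. Apply this to the pure state of Alice's label, the environment of the probe, and the output of the probe. By Uhlmann's theorem and the continuity of conditional entropy~\cite{Winter}, $H(T|EJ)\to H_0$, which is a contradiction.\qed

\end{document}
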